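\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{result}{Result}

\begin{document}

\title{The signature and the spectrum of ultrametric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ultrametric matrices acting on order parameters with any number $m$ of replica indices are studied at the non-integer box sizes used in replica theory. The signature of the scalar product is computed in every irreducible sector, for any number $R$ of symmetry breaking steps. This determines the possible spectra and Jordan forms of symmetric ultrametric matrices, and gives a necessary and sufficient condition for all their spectra to be real. At $n=0$, for a one-component order parameter with $m\ge2$ and $R\ge1$, the condition is that Parisi's inequalities hold and that $m=2$ or $R=1$.
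\end{abstract}

\section{Introduction}

In the replica approach to disordered systems, both the stability of a phase and the masses of its excitations are read off from the Hessian of the free energy. The order parameter of the simplest spin glasses is a symmetric matrix $q_{\alpha\beta}$ \cite{MPV}. Diluted models require overlaps $q_{\alpha_1\ldots\alpha_m}$ of arbitrarily many replicas \cite{VB}, and in vector or Potts models each replica index comes with a component index.

In Parisi's scheme the $n=p_0$ replicas are sorted into nested boxes of sizes $p_1,\ldots,p_R$ and $p_{R+1}=1$. A box of size $p_i$ is said to have level $i$. It contains $l_i=p_i/p_{i+1}$ boxes of the next level. Two replicas have overlap $r$ if their smallest common box has level $r$, so that each replica has $\delta_r=p_r-p_{r+1}$ partners at overlap $r$. The permutations which respect the boxes form the residual symmetry group
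\begin{equation}
H=S_{l_R}\wr S_{l_{R-1}}\wr\ldots\wr S_{l_0},
\end{equation}
and a matrix commuting with $H$ is called ultrametric.

For the order parameter $q_{\alpha\beta}$, such matrices were block-diagonalized by Temesv\'ari, De Dominicis and Kondor \cite{TDK}, and again in \cite{DCT} with the replica Fourier transform. B\'antay and Zala \cite{BZ} identified the blocks with irreducible representations (irreps) of $H$. Overlaps of all orders were treated at the replica-symmetric point in \cite{JE}, and Scarabotti \cite{Sc} has decomposed a large class of permutation representations of wreath products.

These decompositions are derived for integer box sizes, where a symmetric matrix is diagonalizable and has real eigenvalues. They are used for $0\le n<p_1<\ldots<p_R<1$. There the scalar product is indefinite, and multiplicities and dimensions no longer tell us which spectra can occur. The missing invariant is the signature of each block. We compute it for all $m$, all $R$ and any number of components, and deduce exactly when the symmetry forces a real spectrum. Complex eigenvalues have been met in particular models in which one-replica and two-replica order parameters mix \cite{LA,FO}, but we know of no earlier general criterion.

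\section{Ultrametric matrices}\label{sec2}

Fix the number $c\ge1$ of components. A \emph{configuration} $S$ of rank $m$ is a set of $m$ distinct replicas, each carrying an index from $\{1,\ldots,c\}$. The order parameters of rank $m\ge1$ form the space $\cQ_m$ of real functions of such configurations, with scalar product $\sum_S\phi(S)\psi(S)$. By the \emph{norm} of a vector we mean its scalar product with itself. Let $D_m$ be the representation of $S_n$ on $\cQ_m$. The case studied in \cite{TDK,DCT,BZ} is $m=2$, $c=1$.

An ultrametric matrix $M(S,S')$ is constant on each $H$-orbit $\omega$ of pairs of configurations, so the indicator matrices $E_\omega$ form a basis. For large integers $l=(l_0,\ldots,l_R)$ the list of orbits does not depend on $l$, and the structure constants of the matrix product are polynomials in $l$. These polynomials define an algebra $\cA(l)$, with a transposition $M\mapsto M^\top$, for all real $l$. This is the continuation used in replica calculations. It also underlies the constructions of \cite{De,ME,Mo}.

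The \emph{spectrum} of $M$ is the set of complex $z$ for which the propagator $(z-M)^{-1}$ does not exist in the complexification of $\cA(l)$. We call $l$ \emph{regular} if no $l_i$ is a non-negative integer. In the \emph{replica limit}, $l_0=0$ and $(l_1,\ldots,l_R)$ is regular. The \emph{Parisi region} is $0\le n<p_1<\ldots<p_R<1$.

To each irrep $T$ in the restriction $D_m\downarrow H$ belongs a block $\rho_T(M)$, whose size $b_T$ is the multiplicity of $T$. In Appendix \ref{appC} we construct bases in which the $\rho_T(E_\omega)$ and the Gram matrices $G_T$ are polynomial in $l$, and prove the following.
\begin{itemize}
\item For every $l$, the spectrum of $M$ is the union of the spectra of its blocks. If $M$ is symmetric, so is each $G_T\rho_T(M)$.
\item For regular $l$ the $G_T$ are invertible. Any family of real blocks $Y_T$ with $G_TY_T$ symmetric then comes from a unique symmetric ultrametric matrix.
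\end{itemize}
Our task is therefore to find the numbers $b_T^+$ and $b_T^-$ of positive and negative eigenvalues of $G_T$. We call $\kappa_T=\min(b_T^+,b_T^-)$ the \emph{index} of the block. All this applies equally to matrices which mix finitely many ranks.

\section{The signature of $D_m\downarrow H$}

The content of a cell $\square$ of a Young diagram is $\ct(\square)=\mbox{column}-\mbox{row}$. We write $\mu\succeq\lambda$ if $\mu$ is obtained from $\lambda$ by adding cells (possibly none), no two in the same column. The Schur functor and the Schur polynomial are denoted by $\bS_\mu$ and $s_\mu$.

\subsection{The $R=0$ case ($H=S_n$)}

The irreps are $[n-h,\lambda]$ with $h=|\lambda|$. The multiplicity space is the orthogonal sum of the $\bS_\mu(\bR^c)$ with $\mu\succeq\lambda$ and $|\mu|=m$. By Appendix \ref{appB}, the norms in the summand $\mu$ are positive multiples of
\begin{equation}
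\prod_{\square\in\mu/\lambda}\bigl(n-h-\ct(\square)\bigr).
\end{equation}
For $c=1$ only $\mu=(m)$ occurs, and all blocks have size one. For $c\ge2$ and $m=2$, the block $[n-1,1]$ contains the norms $n-2$ and $n$, so it is indefinite for $0<n<2$.

\subsection{The $R=1$ case ($H=S_p\wr S_l$, $pl=n$)}\label{r1}

One step of symmetry breaking has the same effect as a second component. Take $c=1$ and $m=3$, and let $f$ be a function on the $l$ boxes with $\sum f_A=0$ and $\sum f_A^2=1$. A triple of replicas occupies the boxes in one of the ways $AAA$, $AAB$, $ABC$. The block of the irrep $[l-1,1]$ of $S_l$ has the following orthogonal basis:
\begin{equation}\label{four}
\begin{array}{c|c|c}
\mbox{support}&\mbox{value}&\mbox{norm}\\ \hline
AAA&f_A&p(p-1)(p-2)/6\\
AAB&f_A+f_B&p^2(p-1)(l-2)\\
AAB&f_A-f_B&p^2(p-1)\,l\\
ABC&f_A+f_B+f_C&p^3(l-2)(l-3)/2
\end{array}
\end{equation}
For $0<p,l<1$ the third norm is negative and the others are positive.

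The consequence can be seen directly. Let $M$ have the entry $\delta_{AA'}-\delta_{BB'}$ between triples of types $AAB$ and $A'A'B'$, and zeros elsewhere. With $g=p^2(p-1)/2$, this symmetric matrix sends $f_A$ to $g[(l-1)f_A+f_B]$ and $f_B$ to $-g[f_A+(l-1)f_B]$. Its eigenvalues on this plane are $\pm g\sqrt{l(l-2)}$, which are imaginary for $0<l<1$. They vanish in the replica limit $l=0$. For $R=2$, however, the same matrix may be placed inside each box of level one, and then $l=p_1/p_2$ does not tend to zero.

\subsection{Generalization to $R>1$}\label{gen}

We work from the small boxes to the large ones. A single replica has only the trivial irrep $s$, with one basis vector of rank zero and $c$ of rank one, all of norm one. In the notation of \cite{BZ}, recalled in Appendix \ref{appA}, an irrep of the group of a box of level $i$ has the form
\begin{equation}\label{label}
T=\Bigl(\mathop{\sharp}_{\tau\ne s}\langle\tau,\lambda^\tau\rangle\Bigr)\,\sharp\,\langle s,[l_i-h,\lambda]\rangle,
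\qquad k=\sum_{\tau\ne s}|\lambda^\tau|,\qquad h=k+|\lambda| ,
\end{equation}
where $\tau$ runs over the irreps of level $i+1$. We call $T$ a \emph{column} if $k=0$ and $\lambda=(1^h)$. This includes $T=s$, for which $h=0$. The basis vectors of $s$ which have positive rank will be called \emph{invariants}.

For regular $l$ we collect the signatures in the series
$X_T=\sum_{m\ge0}\bigl(b_T^+(m)+\epsilon\, b_T^-(m)\bigr)z^m$, where $\epsilon^2=1$.
The symbol $s_\mu[X]$ stands for $s_\mu$ evaluated on the monomials of $X$, each repeated according to its coefficient.

\begin{result}\label{res1}
The multiplicity space of $T$ has an orthogonal basis indexed by the following data: for each $\tau\neq s$, a semistandard tableau of shape $\lambda^\tau$ filled with basis vectors of $\tau$; and a semistandard tableau of some shape $\mu\succeq\lambda$ filled with invariants of level $i+1$. The rank of a basis vector is the sum of the ranks of its entries. Up to a positive constant, its norm is
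\begin{equation}\label{norm}
N=\prod_{\square\in\mu/\lambda}\bigl(l_i-h-\ct(\square)\bigr)\prod_{{\rm entries}\ w}N_w .
\end{equation}
Hence, starting from $X_s=1+cz$ for a single replica,
\begin{equation}\label{rec}
X_T=\prod_{\tau\ne s}s_{\lambda^\tau}[X_\tau]\ \sum_{\mu\succeq\lambda}
\epsilon^{\#\{\square\in\mu/\lambda\,:\ h+\ct(\square)>l_i\}}\;s_\mu[X_s-1],
\end{equation}
where the series on the right belong to level $i+1$.
\end{result}

The proof is in Appendices \ref{appA}--\ref{appC}. In rank at most $m$ we have $k+|\mu|\le m$, and so
\begin{equation}\label{range}
0\le h+\ct(\square)\le 2m-2 .
\end{equation}
The value $0$ occurs only when $T$ is a column and $\square$ is added at its foot.

This gives a simple rule when $0<l_i<1$ for all $i$, because every other cell then contributes a negative factor. Define the \emph{reduced sign} of a basis vector as $(-1)^{\rm rank}$ times the sign of its norm. By induction all invariants have reduced sign $-1$: a row of $a$ cells gives $(-1)^{a-1}$, and its entries give $(-1)^a$. A second induction shows that for $T\ne s$
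\begin{equation}\label{rule}
\mbox{reduced sign}=\eta_T\,(-1)^e,\qquad
\eta_T=(-1)^{|\lambda|}\prod_{\tau\ne s}\eta_\tau^{|\lambda^\tau|}.
\end{equation}
Here $e$ counts the places, at all levels of the nested tableaux, where a column with $h\ge1$ receives a cell at its foot. At such a place at least two different invariants stand in the first column of $\mu$. For $c=1$ this requires rank at least three and a level $i<R$.

Table \ref{tab} lists the lowest cases. The anomalous irrep $a_j$, $0\le j\le R$, consists of the functions on the boxes of level $j+1$ which sum to zero inside each box of level $j$. It is called $v'_{j+1}$ in \cite{BZ}, or $v_R$ if $j=R$. To obtain the multiplicities put $\epsilon=1$, and let $I_i(z)$ count the invariants of level $i$. Then (\ref{rec}) and Pieri's rule give $X_{a_j}=I_{j+1}\prod_{i=0}^j(1+I_i)$. Counting orbits gives $I_i=cz+(R+1-i)\binom{c+1}2z^2+\ldots$, and for $c=1$ the next term is $\binom{R+2-i}2z^3$. The indices follow from (\ref{rule}). In the cases listed, a column of two invariants uses up the whole rank, so $e\ne0$ occurs only in the blocks $a_j$.

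\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|l|}\hline
\mbox{\em Order parameter}&\mbox{\em Irrep}&\mbox{\em Multiplicity}&\mbox{\em Index}\\ \hline
m=2,\ c=1&s,\ a_j&R+1&0\\ \hline
m=3,\ c=1&s&\binom{R+2}2&0\\
&a_j&\binom{R-j+1}2+(j+1)(2R+1-j)&R-j\\ \hline
m=2,\ c\ge2&s&(R+1)\binom{c+1}2&0\\
&a_j&(j+1)c^2+(R-j)\binom{c+1}2&\binom c2\\ \hline
\end{array}
\]
\caption{Blocks in the Parisi region with $n>0$. All other blocks of these order parameters have index zero.}\label{tab}
\end{table}

\subsection{The spectrum}

The following statements are proved in Appendix \ref{appD}. Eigenvalues are counted inside the blocks, without the degeneracy $\dim T$.

\begin{result}\label{res2}
Let $l$ be regular, and let $Y_T$ be real matrices of sizes $b_T$. They are similar to the blocks of a symmetric ultrametric matrix if and only if each $Y_T$ has at least $|b_T^+-b_T^-|$ Jordan blocks of odd size with real eigenvalue. In particular, the largest possible number of pairs of non-real eigenvalues is $\sum_T\kappa_T$.
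\end{result}

If $m=1$, or if $R=0$ and $c=1$, all indices vanish. In the other cases their vanishing is a set of linear conditions on the box sizes.

\begin{result}\label{res3}
Let $l$ be regular, $m\ge2$, and $R\ge1$ or $c\ge2$. Consider the numbers
\begin{equation}\label{list}
p_i-j\,p_{i+1}\qquad(0\le i\le R,\quad 1\le j\le 2m-2).
\end{equation}
Add to them $p_0,\ldots,p_{R-1}$ if $m\ge3$, and $p_0,\ldots,p_R$ if $c\ge2$. Every symmetric ultrametric matrix on $\cQ_m$ has a real spectrum if and only if all these numbers have the same sign. In that case every such matrix is also diagonalizable.
\end{result}

\begin{result}\label{res4}
In the replica limit, with $m\ge2$, every symmetric ultrametric matrix on $\cQ_m$ has a real spectrum in the following cases, and in no others:
\begin{itemize}
\item $R=0$;
\item $c=1$, $R=1$ and $0<p_1<1$;
\item $c=1$, $m=2$ and $0<p_1<\ldots<p_R<1$.
\end{itemize}
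Throughout the Parisi region at $n=0$, the largest possible number of pairs of non-real eigenvalues is the sum of $\kappa_T$ over the irreps of $H$ which are not columns.
\end{result}

Among the $a_j$ only $a_0$ is a column. By Table \ref{tab}, the last number is therefore $R(R-1)/2$ for $q_{\alpha\beta\gamma}$, and $Rc(c-1)/2$ for a two-replica order parameter with $c$ components.

\section{Discussion}

For $m=2$ and $c=1$ our multiplicities are those of \cite{BZ}, and the norms (\ref{m2}) below are proportional, up to positive constants, to the weights in Eq.~(28) of \cite{TDK}. In this case Parisi's ordering of the box sizes at $n=0$ is equivalent to the reality of all spectra. For three or more replica indices and $R\ge2$, no regular choice of $l_1,\ldots,l_R$ has this property. The failure occurs for very simple matrices. Appendix \ref{appE} exhibits it for the correlation matrix of the products of three Ising replicas, taken to first order in $q_{\alpha\beta}$.

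The factor $(-1)^{\rm rank}$ in the reduced sign is a second source of indefiniteness. It acts as soon as ranks of opposite parity mix, as they do in \cite{LA,FO}, where $q_{\alpha\alpha}$ is coupled to $q_{\alpha\beta}$. It plays no role for ranks of equal parity. Thus at $n=0$, for $c=1$ and $R\le1$ in the Parisi region, a Hessian coupling any finite set of even overlaps has a real spectrum.

Non-real eigenvalues survive the limit $R\to\infty$. For $c=2$, the configurations of rank two with different component indices are ordered pairs of replicas. On them consider
\begin{equation}
M_{\alpha\beta,\gamma\delta}=q_{\alpha\beta}\,q_{\gamma\delta}\,(\delta_{\alpha\gamma}-\delta_{\beta\delta}),
\end{equation}
where $q_{\alpha\beta}$ is a Parisi matrix with $0\le q_0<\ldots<q_R$, and $n=0$. For $f\in a_j$ put $\phi=q_{\alpha\beta}f_\alpha$ and $\psi=q_{\alpha\beta}f_\beta$. Then $M\phi=\Sigma\phi-\Sigma_j\psi$ and $M\psi=\Sigma_j\phi-\Sigma\psi$, where
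\[
\Sigma=\sum_r\delta_rq_r^2,\qquad \Sigma_j=\sum_{r>j}\delta_rq_r^2-p_{j+1}q_j^2 .
\]
In the Parisi region $\Sigma+\Sigma_j<0$, while $\Sigma-\Sigma_j=\sum_{r<j}|\delta_r|(q_j^2-q_r^2)$. So the eigenvalues $\pm(\Sigma^2-\Sigma_j^2)^{1/2}$ are imaginary for every $j\ge1$, and the maximum in Result \ref{res4} is attained. For $q_r=p_r=r/(R+1)$ and $p_j\to x$ they converge to $\pm\frac{2i}3\sqrt{x^3(1+x^3)}$.

Our results say what the residual permutation symmetry does and does not imply. They do not decide whether a given microscopic model has complex eigenvalues at its own saddle point. They do locate the blocks in which this can happen, and they bound the number of such eigenvalues sharply.

\appendix

\section{Representations of wreath products}\label{appA}

We recall some standard facts \cite{JK,FH}. An irrep of $G\wr S_l$ is given by attaching a Young diagram to each irrep of $G$, with $l$ cells in total. This is the meaning of (\ref{label}). For our groups all irreps can be realized over the reals. With $u=l-k$ and $r=|\lambda|$, the dimension is
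\begin{equation}\label{dim}
d_T=l(l-1)\cdots(l-k+1)\prod_{\tau\ne s}\frac{d_\tau^{|\lambda^\tau|}\dim[\lambda^\tau]}{|\lambda^\tau|!}\cdot
\frac{\dim[\lambda]}{r!}\prod_{a=1}^r(u-r-\lambda_a+a).
\end{equation}
If $T$ is not a column, then either $k\ge1$, or $k=0$, $r\geq2$ and $\lambda_r=0$. In both cases the polynomial $d_T$ is divisible by $l$.

Let ${\cal E}$ be the space of functions of configurations of all ranks in one box, and let $G$ be the group of this box. The space for a box of the preceding level is ${\cal E}^{\otimes l}$. Write ${\cal E}=\bigoplus_\tau\tau\otimes V_\tau$. By Frobenius reciprocity and Schur--Weyl duality, the multiplicity space of $T$ in ${\cal E}^{\otimes l}$ is
\begin{equation}\label{mult}
V_T=\bigotimes_{\tau\ne s}\bS_{\lambda^\tau}(V_\tau)\otimes\bS_{[u-r,\lambda]}(V_s).
\end{equation}
We need it as a space of functions. Identify $V_\tau$ with $\xi_\tau\otimes V_\tau\subset{\cal E}$ for some non-zero $\xi_\tau\in\tau$. Realize each Schur functor as the image of a Young symmetrizer, and let the factors with $\tau\ne s$ occupy the first $k$ places of ${\cal E}^{\otimes l}$. A Young symmetrizer has rank one in its own irrep and vanishes in the others. Hence (\ref{mult}) becomes a subspace of the form $\xi_T\otimes V_T$. Ultrametric matrices preserve this subspace and act on it by $\rho_T$.

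\section{The norms in a single step}\label{appB}

Only the last factor of (\ref{mult}) depends on $l$. Write $V=V_s=\bR\Omega\oplus W$, where $\Omega$ is the indicator of the empty configuration and $W$ is the part of positive rank. The description of $\bS_{[u-r,\lambda]}(V)$ which follows is the one behind Schur--Weyl duality at complex $u$ \cite{Et,EA}. The norm is computed by the Casimir method of vector coherent state theory \cite{He}. We include the argument for completeness.

Number the cells of $[u-r,\lambda]$ so that $1,\ldots,r$ lie below the first row and $r+1,\ldots,u$ fill that row from the left. In Young symmetrizers the rows are symmetrized first. For $y\in\bS_\lambda(W)\subset W^{\otimes r}$, let $\Phi(y)$ be the column antisymmetrization of $y\otimes\Omega^{\otimes(u-r)}$. It lies in $\bS_{[u-r,\lambda]}(V)$. Its terms with different positions of the $\Omega$'s are orthogonal, so its norm is that of $y$ times a positive constant depending only on $\lambda$.

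Let $x_1,x_2,\ldots$ be an orthonormal basis of $W$, put $x_0=\Omega$, and let $e_{ab}$ be the corresponding generators of $gl(V)$. Then $e_{00}\Phi(y)=(u-r)\Phi(y)$. Also $e_{0a}\Phi(y)=0$ for $a\ge1$, because two $\Omega$'s would stand in one column. From now on $a,b\ge1$. Extend $\Phi$ to $\Sym(W)\otimes\bS_\lambda(W)$ by
\begin{equation}\label{Phi}
\Phi(x_{a_1}\cdots x_{a_j}\otimes y)=e_{a_10}\cdots e_{a_j0}\,\Phi(y).
\end{equation}
This map is $gl(W)$-equivariant and does not depend on the basis or the scalar product of $W$. For $P$ of degree $j$, the relation $[e_{0a},e_{b0}]=\delta_{ab}e_{00}-e_{ba}$ gives
\begin{equation}\label{lower}
e_{0a}\Phi(P\otimes y)=\Phi\Bigl((u-r-j+1)\,\partial_aP\otimes y-\sum_b\partial_bP\otimes e_{ba}y\Bigr).
\end{equation}
The image of $\Phi$ is thus stable under $gl(V)$, and by irreducibility it is all of $\bS_{[u-r,\lambda]}(V)$. (If $\bS_\lambda(W)=0$, both spaces vanish.)

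By Pieri's rule, $\Sym(W)\otimes\bS_\lambda(W)=\bigoplus_{\mu\succeq\lambda}\bS_\mu(W)$. Let $C$ be the sum of all transpositions of the $j+r$ tensor factors. It acts on $\bS_\mu(W)$ as $\sum_{\square\in\mu}\ct(\square)$, and in degree $j$ it equals
\[
C=\binom j2+\sum_{\square\in\lambda}\ct(\square)+\sum_{a,b}x_a\partial_b\otimes e_{ba}.
\]
Therefore (\ref{lower}) can be written as
\begin{equation}\label{lower2}
e_{0a}\Phi=\Phi\circ\bigl((u-r)\partial_a-[\partial_a,C]\bigr).
\end{equation}

Give $\Sym(W)\otimes\bS_\lambda(W)$ the Fock product $(\ ,\ )$, in which $\partial_a$ is adjoint to $x_a$. By Schur's lemma, the pull-back of the scalar product by $\Phi$ keeps the summands $\bS_\mu(W)$ orthogonal, and equals $g_\mu(\ ,\ )$ on each of them for some number $g_\mu$. Take $0\ne\chi\in\bS_\mu(W)$ with $\mu\ne\lambda$. Some $\partial_a\chi$ has a non-zero component $\psi$ in some $\bS_{\mu'}(W)$. Then $(x_a\psi,\chi)=(\psi,\psi)\ne0$, so $\mu$ is $\mu'$ with one cell $\square$ added. By (\ref{lower2}),
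\[
g_\mu(\psi,\psi)=\langle\Phi(x_a\psi),\Phi\chi\rangle=\langle\Phi\psi,e_{0a}\Phi\chi\rangle
=\bigl(u-r-\ct(\square)\bigr)\,g_{\mu'}(\psi,\psi).
\]
Since $u-r=l-h$, we obtain
\begin{equation}\label{g}
g_\mu=g_\lambda\prod_{\square\in\mu/\lambda}\bigl(l-h-\ct(\square)\bigr),\qquad g_\lambda>0 .
\end{equation}
In particular, $\Phi$ is injective in bounded rank when $l$ is large.

\section{Generalization to $R>1$ and to real box sizes}\label{appC}

Fix the largest rank $m$, and let the $l_i$ be large integers. Write a replica as a sequence $(\alpha_0,\ldots,\alpha_R)$ with $1\le\alpha_i\le l_i$, so that all our systems lie in one infinite tree. Call a function of configurations \emph{local} if it is invariant under the automorphisms of this tree which fix all replicas with every $\alpha_i\le2m$.

\paragraph{The basis.}
We claim that, in ranks at most $m$, each $V_T$ has an orthogonal basis with the norms (\ref{norm}), consisting of restrictions of local functions which do not depend on $l$. This is clear for a single replica. Assume it for the $V_\tau$.

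Declare their bases orthonormal for a moment. Choose orthogonal bases of weight vectors in each $\bS_{\lambda^\tau}(V_\tau)$, and in each summand $\bS_\mu(W)$ of $\Sym(W)\otimes\bS_\lambda(W)$. The vectors of a given weight are counted by the semistandard tableaux with the corresponding entries. Now restore the true norms. Different weight spaces stay orthogonal, and on each of them the scalar product is multiplied by the product of the norms of the entries. Applying $\Phi$ and using (\ref{mult}) and (\ref{g}), we get an orthogonal basis with the norms (\ref{norm}).

In these vectors only the first $k+r+\lambda_1\le2m$ sub-boxes are distinguished. The others enter symmetrically, and carry either $\Omega$ or an invariant. A term which puts an invariant in a sub-box not met by $S$ vanishes on $S$. So the value on $S$ does not depend on $l$, and the function is local. This proves the claim and Result \ref{res1}.

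\paragraph{Continuation.}
The size $|\omega|$ of the orbit of $(S,S')$ is a positive constant times a product of factors $l_i(l_i-1)\cdots(l_i-a+1)$. There is one factor for each box of level $i\le R$ met by $S$ or $S'$, and $a$ is the number of its sub-boxes which are met. Hence $|\omega|\ne0$ for regular $l$, and $|\omega|/l_0\ne0$ in the replica limit.

The same count, with finitely many replicas held fixed, shows that the structure constants are polynomials in $l$. It also shows that $(E_\omega\phi)(S)$ is a polynomial for local $\phi$ and fixed $S$. Evaluate on a finite set of configurations on which the basis of $V_T$ is linearly independent. It follows that $\rho_T(E_\omega)$ is polynomial too. The identities
\[
\rho_T(MM')=\rho_T(M)\rho_T(M'),\qquad G_T\,\rho_T(M^\top)=\rho_T(M)^\top G_T
\]
hold for large integers, and therefore for all $l$. For the same reason, left multiplication by $M$ on $\cA(l)$ has the characteristic polynomial $\prod_T\det(z-\rho_T(M))^{b_T}$. This proves the first statement of Section \ref{sec2}.

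For a matrix $Y$ of size $b_T$ put
\begin{equation}\label{inv}
M_Y=\sum_\omega\frac{d_T}{|\omega|}\,\tr\bigl(\rho_T(E_\omega^\top)\,Y\bigr)\,E_\omega .
\end{equation}
For large integers the coefficient of $E_\omega$ in any $M$ is $\tr(E_\omega^\top M)/|\omega|$. So $M_Y$ has the block $Y$ at $T$, and its other blocks vanish. This is an identity between rational functions, and it remains true wherever the $d_T/|\omega|$ have no pole.

For regular $l$ the map $M\mapsto(\rho_T(M))$ is thus onto, and by counting dimensions it is bijective. The $G_T$ are invertible by (\ref{range}), and the second statement of Section \ref{sec2} follows.

In the replica limit, (\ref{dim}) shows that (\ref{inv}) is still available when $T$ is not a column, and $G_T$ is then invertible. Passing to $(M_Y+M_Y^\top)/2$ and summing over $T$, we see that \emph{the non-column blocks of a symmetric matrix can still be prescribed independently}, subject only to the symmetry of $G_TY_T$.

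\section{Reality of the spectrum}\label{appD}

We use the canonical form of a real matrix which is self-adjoint for a non-degenerate symmetric form \cite[Ch.~6]{GLR}. The space is an orthogonal sum of subspaces, one for each Jordan block with real eigenvalue and one for each conjugate pair of Jordan blocks. The difference between the numbers of positive and negative squares is $\pm1$ on a block of odd size with real eigenvalue, and $0$ on the other summands. Every real Jordan form occurs, with every choice of these signs. The number of odd blocks with real eigenvalue has the parity of $b_T$, so Result \ref{res2} follows.

Thus, for regular $l$, all spectra are real exactly when all blocks are definite, and the matrices are then diagonalizable. In the replica limit it is necessary that all non-column blocks be definite. Below, $x\sim y$ means that $x$ and $y$ have the same sign.

\paragraph{The case $m=2$, $c=1$.}
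Only $s$ and the $a_j$ have multiplicity greater than one \cite{BZ}. Each has one basis vector for each overlap $r$. By (\ref{norm}) the norms are, up to positive constants,
\begin{equation}\label{m2}
s:\quad n\,\delta_r;\qquad\qquad
a_j:\quad p_{j+1}\delta_r\ \ (r\ne j),\qquad p_{j+1}(p_j-2p_{j+1})\ \ (r=j).
\end{equation}
This gives Result \ref{res3} in this case, which we exclude from the next three paragraphs.

\paragraph{Sufficiency in Result \ref{res3}.}
If the common sign is positive, all $l_i$ exceed $2m-2$, and all norms are positive by (\ref{range}). If it is negative, then either $p_R<0$, or $c=1$ and $p_{R-1}<0<p_R<1$. So there is one level $i_0\in\{R-1,R\}$ with $l_{i_0}<0$, and (\ref{list}) gives $l_i>2m-2$ for $i<i_0$.

At level $i_0+1$ the invariants have reduced sign $-1$, and each $\tau\ne s$ has a constant reduced sign $\eta_\tau$, by (\ref{rule}). At level $i_0$ every cell gives a negative factor. The reduced sign there is $(-1)^{|\lambda|}\prod_\tau\eta_\tau^{|\lambda^\tau|}$, which is constant for each irrep and is $+1$ for the invariants. At the levels $i<i_0$ every cell gives a positive factor, so both properties persist. All blocks are therefore definite.

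\paragraph{Necessity for $c=1$, $m\ge3$.}
We show by induction on $R\geq1$ that definiteness of the blocks $T\ne s$ in rank $m$ already implies the sign condition. For an irrep $\tau\ne s$ of level one put $T_\tau=\langle\tau,[1]\rangle\,\sharp\,\langle s,[l_0-1]\rangle$. This is not a column, and its basis vectors with $\mu=\emptyset$ have the norms of those of $\tau$. So the hypothesis is inherited by a box of level one.

For each $a\ge1$ choose an invariant $w_a$ of level one and rank $a$. The norm of $w_1$ is $p_1$, and we take $w_2$ with norm $p_1\delta_1$, up to positive constants. Now compare two basis vectors in each of three blocks.
\begin{itemize}
\item[(a)] Take $k=0$ and $\lambda=(m-1)$. Fill $\mu=(m)$ with $w_1$'s, and fill $\mu=(m-1)$ with $w_1$'s and one $w_2$. This gives $p_0-(2m-2)p_1\sim\delta_1$.
\item[(b)] Take $T_\tau$ with $\tau$ anomalous, and fix a basis vector of $\tau$ of rank $m-2$. Fill $\mu=(2)$ with $w_1,w_1$, and $\mu=(1)$ with $w_2$. This gives $p_0-2p_1\sim\delta_1$.
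\item[(c)] Take $k=0$ and $\lambda=(1)$. Fill both $\mu=(2)$ and $\mu=(1,1)$ with $w_1,w_{m-1}$. This gives $p_0-2p_1\sim p_0$.
\end{itemize}
Since $p_0-jp_1$ is affine in $j$, it has the sign of $\delta_1$ for all $0\le j\le2m-2$. If $R\ge2$, the induction hypothesis says that the remaining numbers also have the sign of $\delta_1$.

If $R=1$, use $T_\tau$ with $\tau=[p_1-m+1,m-1]$. Compare the vector of $\tau$ of rank $m$, with $\mu=\emptyset$, and the vector of rank $m-1$, with $\mu=(1)$ filled by $w_1$. This gives $p_1-2m+2\sim p_0-p_1\sim p_1-1$, which settles the remaining numbers.

\paragraph{Necessity for $c\ge2$.}
Matrices supported on the first component reproduce the case $c=1$, so its conditions remain necessary. Using the blocks $T_\tau$ repeatedly, we also find that the non-trivial blocks of level $R$ are definite in rank $m$. There take $\lambda=(h)$ with $1\le h\le m-1$, and compare $\mu=(m)$ with $\mu=(m-1,1)$. This gives $p_R-h-m+1\sim p_R-h+1$ for every $h$, that is,
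\begin{equation}\label{pR}
p_R\notin[0,2m-2].
\end{equation}
For $R=0$ this is the whole condition. For $R\ge1$ it gives $p_R\sim\delta_R$. All $\delta_i$ have one sign, so $p_i=p_R+\delta_i+\ldots+\delta_{R-1}$ has this sign as well. Result \ref{res3} is proved.

\paragraph{The replica limit.}
Let $T$ be a column of level zero. List last the basis vectors which have a cell at the foot of the column. Then $G_T=\operatorname{diag}(G',\,l_0G'')$, with $G'$ and $G''$ invertible at $l_0=0$. Let $M$ be symmetric, keep its coefficients fixed as $l_0$ varies, and write $Y=\rho_T(M)$ in the corresponding two by two form. Identically in $l_0$, the matrices $G'Y_{11}$ and $G''Y_{22}$ are symmetric and $G'Y_{12}=l_0(G''Y_{21})^\top$. At $l_0=0$ the block is therefore triangular. In the Parisi region $G'$ and $G''$ are definite, by the signs found in Section \ref{gen}. Hence column blocks have only real eigenvalues there.

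The other blocks can be prescribed freely, which proves the last statement of Result \ref{res4}. In the three listed cases, a column with $h\ge1$ cannot receive a cell at its foot at any level $i\ge1$. By (\ref{rule}) all non-column blocks are then definite, and all spectra are real. Only reduced signs were used, so this argument also covers mixed ranks of equal parity.

Conversely, let $R\ge1$ and let all spectra be real.
\begin{itemize}
\item Let $c=1$ and $m=2$. For $r\ne r'$, let $M$ have the entry $1$ between a pair of overlap $r$ and a pair of overlap $r'$ which share a replica, and zeros elsewhere. Its block $\rho_s(M)$ has the eigenvalues $\pm2\sqrt{\delta_r\delta_{r'}}$. So all $\delta_r$ have one sign. Their sum is $-1$, which gives Parisi's inequalities.
\item Let $c=1$ and $m\ge3$. Comparison (b) uses a non-column block and gives $-p_1\sim\delta_1$. For $R=1$ this means $0<p_1<1$. For $R\ge2$, the blocks $T_\tau$ and the regular case give $p_1\sim\delta_1$, a contradiction.
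\item Let $c\ge2$. The two preceding items give $0<p_R<1$. But (\ref{pR}) was derived from non-column blocks of $H$ and still holds, a contradiction.
\end{itemize}

\section{An example with three replica indices}\label{appE}

For triples which differ by the exchange of $\alpha$ for $\beta$, put $K(S,S')=q_{\alpha\beta}$, and let all other entries vanish. This is the term linear in $q$ of $\langle\prod_{\alpha\in S}\sigma_\alpha\prod_{\beta\in S'}\sigma_\beta\rangle$, for Ising replicas with the weight $\exp\sum_{\alpha<\beta}q_{\alpha\beta}\sigma_\alpha\sigma_\beta$. Take
\[
R=2,\qquad(p_0,p_1,p_2)=(0,\tfrac13,\tfrac23),\qquad(q_0,q_1,q_2)=(0,1,1+\theta).
\]
Since $q_0=0$, the block $a_1$ has an invariant subspace of functions supported inside one box of level one. It is the space (\ref{four}) with $l=\frac12$ and $p=\frac23$. Write its vectors as $xf_A$, $yf_A+zf_B$ and $w(f_A+f_B+f_C)$ on the three supports. The norm is
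\[
\tfrac4{81}x^2+\tfrac1{27}(y^2+z^2+4yz)+\tfrac59w^2 .
\]
Let $L:\cQ_3\to\cQ_2$ be the sum over the third replica. Exchanges inside a box of level two act by the factor $\sum_A k_A(p-k_A)$, where $k_A$ is the number of replicas of the triple in $A$. On our subspace we therefore have
\[
K=L^\top L-3-3\theta-\theta U,\qquad U=\operatorname{diag}(4,0,0,-2).
\]
The image under $L$ has the values $[(p-2)x+p(l-1)y-pz]f_A$ on pairs $AA$, and $[(p-1)(y+z)+p(l-3)w](f_A+f_B)$ on pairs $AB$. So $L$ maps onto a non-degenerate plane, and $\ker L^\top L=\ker L$ is given by $y+2z=-4x$ and $y+z=-5w$. On this kernel the norm and the quadratic form of $U$ are
\[
\tfrac1{81}(-92x^2+360xw-180w^2)\qquad\mbox{and}\qquad\tfrac1{81}(16x^2-90w^2).
\]
The first is non-degenerate, so $0$ is a semisimple eigenvalue of $L^\top L$, and first-order perturbation theory applies. Two eigenvalues of $K$ are $-3-\theta(3+\zeta)+o(\theta)$, where $\zeta$ is a root of the determinant of this pair of forms:
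\[
44\zeta^2+15\zeta+4=0 .
\]
The discriminant is $-479$. Hence $K$ has non-real eigenvalues for all small $\theta>0$.

\end{document}
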